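# A short proof that Cactus Contraction is solvable in single-exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krithika, Misra and Tale proved that one can decide deterministically in time $2^{O(k)}n^{O(1)}$ whether an $n$-vertex graph can be turned into a cactus by at most $k$ edge contractions. We give a short proof. A single branching rule identifies pairs of vertices, adjacent or not, until the graph is a cactus. A Steiner forest computation then checks whether $k$ contractions can realise these identifications. The only algorithmic result we use is the Dreyfus–Wagner algorithm for Steiner trees.

## 1. Introduction

All graphs are finite and simple, and contracting an edge creates no loops or parallel edges. A *cactus* is a connected graph in which every edge lies on at most one cycle. We prove the following theorem.

**Theorem 1.** *There is a deterministic algorithm that, given a connected $n$-vertex graph $G$ and an integer $k\ge 0$, decides in time $2^{O(k)}n^{O(1)}$ whether $G$ can be turned into a cactus by at most $k$ edge contractions. Its running time is at most $3282^k\,n^{O(1)}$.*

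**Previous work.** Heggernes, van 't Hof, Lévêque, Lokshtanov and Paul [4] used colour coding to obtain single-exponential algorithms for contraction to paths and to trees. Building on their method, Krithika, Misra and Tale [5] proved the $2^{O(k)}n^{O(1)}$ bound for cacti. To my knowledge, theirs is the only previous proof. It has the following steps:

- Reduce to 2-connected graphs and colour the vertices at random.
- Repair the colouring with two recolouring rules.
- Mark forced vertices and extract a "connected core" from each remaining monochromatic component, using branching and Steiner trees.
- Justify the recolouring and the extraction by case analyses and exchange arguments.
- Derandomise with universal sets.

The authors did not optimise the base of the exponential. Multiplying their stated bounds gives $3^6\cdot 6=4374$ for the randomised algorithm and $4^6\cdot 6=24576$ for the deterministic one.

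**What is new.** The contribution is a simpler proof of the full deterministic theorem, which also happens to give a smaller base. It uses no colourings, randomness, universal sets or exchange arguments, and it needs no reduction to 2-connected inputs.

The idea is to look for pairs of vertices that end up in the same vertex of the cactus, and to postpone the choice of edges that join them. At a vertex where the graph fails to be a cactus, either one of nine explicit pairs is such a pair, or one of three explicit vertices lies deeper in the unknown cactus (Section 3). A depth-first search following this dichotomy ends after at most $3k$ steps (Section 4). The edges are chosen at the end (Section 5).

**Credit.** Describing contractions by partitions into connected sets is standard; see [4]. Restoring connectivity with Steiner trees after an enumeration is familiar from Connected Vertex Cover [3], and is also done in [5]. Vertex identification has been studied as a modification operation by Morelle, Sau and Thilikos [6]. We use no result from [3–6].

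## 2. Preliminaries

### Forks

We use two elementary facts about the blocks of a graph $H$ (see [1, Section 3.1] for background).

- Two edges $va$ and $va'$ lie in the same block if and only if $a$ and $a'$ lie in the same component of $H-v$.
- A path with both ends in a block lies entirely in that block.

A *fork* $(v;a_1,a_2,a_3)$ of $H$ consists of a vertex $v$, its *centre*, and three distinct neighbours $a_1,a_2,a_3$ of $v$ that lie in one component of $H-v$. Equivalently, the three edges $va_i$ lie in one block.

A connected graph is a cactus exactly when each of its blocks is a vertex, an edge or a cycle, that is, when each block has maximum degree at most two. Hence **a connected graph is a cactus if and only if it has no fork.** The description by blocks also shows that contracting an edge of a cactus gives a cactus.

### Quotients and solutions

Fix the input $G=(V,E)$ and $k$. We may assume $k<n$.

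For a partition $\mathcal P$ of $V$, the *quotient* $G/\mathcal P$ has the parts of $\mathcal P$ as its vertices. Two distinct parts are adjacent if some edge of $G$ joins them. The parts need not be connected in $G$. Since $G$ is connected, so is every quotient.

We say that $\mathcal P$ *refines* a partition $\mathcal W$ if every part of $\mathcal P$ is contained in a part of $\mathcal W$. The following is immediate from the definitions.

> **(Q)** Suppose that $\mathcal P$ refines $\mathcal W$ and that every part of $\mathcal W$ is connected in $G$. Then the vertices of $G/\mathcal P$ contained in any one part of $\mathcal W$ induce a connected subgraph of $G/\mathcal P$. Contracting these subgraphs gives $G/\mathcal W$.

A *solution* is a partition $\mathcal W$ of $V$ into at least $n-k$ connected sets, called *bags*, such that $G/\mathcal W$ is a cactus. Contracting every bag to a vertex takes $n-|\mathcal W|$ contractions. So $(G,k)$ is a yes-instance if and only if a solution exists.

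## 3. The local lemma

Let $(v;a_1,a_2,a_3)$ be a fork of a graph $H$. Let $B$ be the block containing its three edges, so $B$ is 2-connected. For each $i$, leave $v$ along $va_i$ and walk in $B$ through vertices of degree two in $B$. Stop on first reaching a vertex $b_i$ of degree at least three in $B$. Possibly $b_i=a_i$, and the $b_i$ need not be distinct.

We have $b_i\ne v$. Otherwise the walk would be a cycle attached to the rest of $B$ only at $v$, and $v$ would be a cut vertex of $B$. So the walk is a path, which we call the $i$-th *thread*. By its degree in $B$, the vertex $b_i$ is itself the centre of a fork.

The *candidate pairs* of the fork are the at most nine pairs
$$\{v,a_i\},\quad \{v,b_i\}\quad(1\le i\le 3),\qquad\qquad \{a_i,a_j\}\quad(1\le i<j\le 3).$$

Now let $\mathcal W$ be a solution, and fix any bag as the root of the cactus $T=G/\mathcal W$. Let $H=G/\mathcal P$, where $\mathcal P$ refines $\mathcal W$. Every vertex $x$ of $H$ is contained in a bag $W(x)$. The *depth* of $x$ is the distance in $T$ from the root to $W(x)$. A fork of $H$ is *rainbow* if its four vertices lie in four different bags.

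**Lemma 2.** *Let $(v;a_1,a_2,a_3)$ be a fork of $H$ such that no candidate pair lies within one bag. Then the fork is rainbow, and some $b_i$ has greater depth than $v$.*

*Proof.* Every two vertices of the fork form a candidate pair, so the fork is rainbow. Thus $W(a_1),W(a_2),W(a_3)$ are three distinct neighbours of $W=W(v)$ in $T$. As $T$ has no fork, they do not all lie in one component of $T-W$. Hence some $W(a_i)$ lies in a component $C$ of $T-W$ that does not contain the root. Every path in $T$ from the root to $C$ contains $W$, so it suffices to show that $W(b_i)\in C$.

Write the $i$-th thread as $v,u_1,\dots,u_\ell$, where $u_1=a_i$ and $u_\ell=b_i$. By hypothesis, neither $u_1$ nor $u_\ell$ lies in $W$.

Suppose that $u_j$ lies in $W$ for some $1<j<\ell$. By (Q), $H$ has a path from $u_j$ to $v$ all of whose vertices lie in $W$. Both ends of this path are in $B$, so the path lies in $B$. The inner vertices of the thread have degree two in $B$, so the path must pass through $u_1$ or $u_\ell$. This is a contradiction.

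So none of $W(u_1),\dots,W(u_\ell)$ equals $W$. Consecutive bags in this sequence are equal or adjacent in $T$, and the first is in $C$. Hence the last, $W(b_i)$, is also in $C$. ∎

## 4. The search

**Lemma 3.** *In time $547^k n^{O(1)}$ one can list partitions $\mathcal P$ of $V$ such that*

- *for every listed $\mathcal P$, the quotient $G/\mathcal P$ is a cactus with at least $n-k$ vertices, and*
- *every solution is refined by some listed $\mathcal P$.*

*Proof.* The algorithm maintains a partition $\mathcal P$ and a stack $S$ of vertices of $H=G/\mathcal P$. Initially $\mathcal P$ consists of singletons and $S$ is empty.

> **Search$(\mathcal P,S)$**
>
> 1. If $H$ is a cactus, output $\mathcal P$ and return.
> 2. If $S$ is empty, push the centre of any fork of $H$.
> 3. Let $v$ be the top of $S$. Choose any fork with centre $v$, or return if there is none.
> 4. Recurse on the result of each of the following at most twelve moves.
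>    - *Merge* (one move for each candidate pair $\{x,y\}$): replace the parts $x,y$ of $\mathcal P$ by $x\cup y$, and delete $v,x,y$ from $S$ wherever they occur.
>    - *Descend* (one move for each $i\in\{1,2,3\}$): push $b_i$ onto $S$.

On each branch we allow at most $k$ merges and at most $2k$ descents. The first assertion of the lemma is then clear.

**Running time.** Each node of the search tree is described by a word in nine merge letters and three descent letters. This word is a prefix of a word with exactly $k$ merge letters and $2k$ descent letters. The number of such full words is
$$\binom{3k}{k}\,9^k\,3^{2k}\le\Big(\frac{27}{4}\cdot 81\Big)^k\le 547^k,$$
where we used $\binom{3k}{k}2^{2k}\le(1+2)^{3k}$. So there are at most $(3k+1)\,547^k$ nodes, and each takes polynomial time.

**Completeness.** Fix a solution $\mathcal W$ and a root bag. Ignore the two limits for now, and follow the branch given by this rule:

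> If some candidate pair lies within one bag, merge such a pair. Otherwise descend to a $b_i$ of greater depth than $v$, which exists by Lemma 2.

We claim that the following invariants hold along this branch.

- **(I1)** $\mathcal P$ refines $\mathcal W$.
- **(I2)** Depths strictly increase from the bottom of $S$ to the top.
- **(I3)** Every entry of $S$ is the centre of a fork, and every entry below the top is the centre of a rainbow fork.

They hold initially, and step 2 preserves them. A descent preserves them because the chosen fork at $v$ is rainbow by Lemma 2, and $b_i$ is a fork centre of greater depth than $v$.

A merge of $x$ and $y$ clearly preserves (I1) and (I2). For (I3), let $u$ be an entry that survives the merge. Then $u\notin\{v,x,y\}$. So $u$ was below the top and was the centre of a rainbow fork $(u;c_1,c_2,c_3)$. Since $x$ and $y$ share a bag, the images of $c_1,c_2,c_3$ after the merge are three distinct neighbours of $u$, in the same bags as before. They still lie in one component of $H-u$, because identifying two vertices of $H-u$ destroys no connection. So $u$ is still the centre of a rainbow fork. This proves the invariants.

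It remains to count the moves. By (I1), $|\mathcal P|\ge|\mathcal W|\ge n-k$ throughout, so there are at most $k$ merges. By (I2), every run of consecutive descents is finite. Hence the branch ends, and by (I3) it can end only in step 1, where it outputs a refinement of $\mathcal W$.

At that point $H$ has no fork, so $S$ is empty by (I3). Thus every entry ever pushed has been deleted by a merge. A merge deletes at most two entries, since $x$ and $y$ have equal depth and so, by (I2), are not both in $S$. Therefore there are at most $2k$ descents. The branch respects both limits, and the algorithm explores it. ∎

## 5. From identifications to contractions

Say that $F\subseteq E$ *connects* a partition $\mathcal P$ if every part of $\mathcal P$ lies within one component of $(V,F)$. Finding a smallest such $F$ is the Steiner forest problem. We solve it in the standard way from the following classical result.

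**Theorem (Dreyfus and Wagner [2]).** *Given a connected $n$-vertex graph and a set of $t$ of its vertices, the minimum number of edges of a subtree containing these vertices can be computed deterministically in time $3^t n^{O(1)}$.*

**Lemma 4.** *Given a partition $\mathcal P$ of $V$ with at least $n-k$ parts, one can decide in time $6^k n^{O(1)}$ whether some set of at most $k$ edges connects $\mathcal P$.*

*Proof.* Let $\mathcal A$ be the family of parts with at least two vertices, so $|\mathcal A|\le k$. For nonempty $\mathcal B\subseteq\mathcal A$, put $s(\mathcal B)=\infty$ if $|\bigcup\mathcal B|>k+1$. Otherwise let $s(\mathcal B)$ be the minimum number of edges of a subtree of $G$ containing $\bigcup\mathcal B$. All these values can be computed in time $2^k3^{k+1}n^{O(1)}$. In further time $3^kn^{O(1)}$, compute
$$f(\emptyset)=0,\qquad f(\mathcal C)=\min_{\emptyset\ne\mathcal B\subseteq\mathcal C}\big(s(\mathcal B)+f(\mathcal C\setminus\mathcal B)\big)\quad\text{for }\emptyset\ne\mathcal C\subseteq\mathcal A .$$

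If $f(\mathcal A)\le k$, the union of the corresponding trees has at most $k$ edges and connects $\mathcal P$. Conversely, suppose that $F$ connects $\mathcal P$ and $|F|\le k$. Each component of $(V,F)$ has at most $k+1$ vertices. Grouping the members of $\mathcal A$ by component therefore gives $f(\mathcal A)\le|F|\le k$. ∎

**Proof of Theorem 1.** Compute the list of Lemma 3. Using Lemma 4, answer yes if and only if some listed partition is connected by a set of at most $k$ edges. This algorithm is deterministic and takes time $547^k\cdot 6^k\,n^{O(1)}=3282^k\,n^{O(1)}$.

Suppose that a solution $\mathcal W$ exists. Some listed $\mathcal P$ refines it. Spanning trees of the bags have $n-|\mathcal W|\le k$ edges in total, and these edges connect $\mathcal P$. So the algorithm answers yes.

Conversely, suppose that $F$ connects a listed partition $\mathcal P$ and $|F|\le k$. Let $\mathcal W$ be the partition of $V$ into the vertex sets of the components of $(V,F)$. It has at least $n-k$ parts, each connected in $G$, and $\mathcal P$ refines it. By (Q), $G/\mathcal W$ is obtained from the cactus $G/\mathcal P$ by contracting edges, so it is a cactus. Hence $\mathcal W$ is a solution. ∎
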